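\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\Cat}{\textnormal{Cat}}
\newcommand{\twocat}{\textnormal{2-Cat}}
\newcommand{\GCat}{\textnormal{Gray-Cat}}
\newcommand{\SCat}{\textnormal{Sesquicat}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ob}{\operatorname{ob}}

\title{An Eckmann--Hilton obstruction to tensor products of Gray-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bourke and Gurski proved that a biclosed tensor product with unit on the category of Gray-categories, when applied to ordinary categories, yields the cartesian or the funny tensor product on underlying categories and creates no non-identity 2-cells. We give a short proof of their theorem, by cutting a square into nine tiles and then applying the Eckmann--Hilton argument. In particular, the classification of biclosed tensor products of categories is no longer needed as an input, and follows as a special case of the argument.
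\end{abstract}

\section{Introduction}

Gray-categories are the categories enriched in $\twocat$ with its Gray tensor product. That tensor product is well suited to weak structures: its internal hom has pseudonatural transformations as 1-cells, it makes $\twocat$ a monoidal model category \cite{Lack2002}, and enrichment in it accounts for all tricategories up to triequivalence \cite{GPS}.

One would like to repeat the construction a dimension higher. Crans \cite{Crans} argued that no monoidal biclosed structure on $\GCat$ can serve, since the 2-cells of a Gray-category need not satisfy the interchange law. A related objection had been raised by Dolan in 1996, and is recounted in \cite{BG}. Bourke and Gurski \cite{BG} turned these objections into a theorem. They consider any bifunctor $\otimes$ on $\GCat$ which has a unit and preserves colimits in each variable. They show that for categories $A$ and $B$ all 2-cells of $A\otimes B$ are identities, and that on underlying categories one obtains the cartesian product or the funny tensor product. It follows that $\GCat$ is not a monoidal model category for any tensor product. Bourke and Lobbia have since shown that skew monoidal structures avoid the obstruction \cite{BL1,BL2}.

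The proof in \cite{BG}, which is the only one we know of, builds on the classification of biclosed structures on $\Cat$ by Foltz, Lair and Kelly \cite{FLK}. It enumerates double cocategories in sets, then in categories, and then in sesquicategories, and most of the work goes into describing pushouts. (The same approach has been applied to reflexive graphs in \cite{GK}.)

The purpose of this note is to prove the same result, Theorem~\ref{thm:main} below, without describing these pushouts. As in \cite{BG} we discard 3-cells and study the tensor square $Q$ of the free arrow. The proof then has two steps.
\begin{enumerate}
\item[(1)] A monotone path across a $3\times 3$ board misses one of the nine tiles. Retracting onto that tile shows that each 1-cell of $Q$ is a composite of its sides. The same retractions confine the non-identity 2-cells to one hom-category.
\item[(2)] By the Eckmann--Hilton argument, maps from $Q$ to a monoid admit a natural commutative multiplication with unit. Since the symmetry of a coproduct of monoids $M+M$ fixes only the identity element, all such maps are trivial. This eliminates the remaining 2-cells.
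\end{enumerate}

Section~\ref{sec:background} contains the formal reductions. These are known from \cite{BG,FLK}, and we include the proofs to keep the note self-contained. Step (1) is carried out in Section~\ref{sec:tiles}, and step (2) in Section~\ref{sec:gray}, where we deduce the theorem and its two applications. We finish by describing which ideas are shared with the earlier proof.

\section{Bifunctors on categories and Gray-categories}\label{sec:background}

\subsection{Discarding 3-cells.}
A \emph{sesquicategory} \cite{Street} has objects, 1-cells and 2-cells, with composition of 1-cells, vertical composition of 2-cells, and whiskering $v\alpha u$ of a 2-cell $\alpha$ by 1-cells $u$ and $v$. These obey all the laws of a 2-category except interchange. We write $\SCat$ for the category of small sesquicategories and strict maps.

We regard a category as a sesquicategory, or a Gray-category, whose higher cells are identities. Both inclusions of $\Cat$ preserve colimits, being left adjoint to the underlying category functor $(-)_1$. The functor $(-)_2\colon\GCat\to\SCat$ which discards 3-cells also preserves colimits \cite{Lack2011}. Its right adjoint inserts exactly one 3-cell from each 2-cell to each parallel one; the Gray-category axioms which then need checking are equations between parallel 3-cells, and so hold.

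We write $[n]$ for the ordered set $\{0<\dots<n\}$. Thus $[0]$ is terminal and $[1]$ is the free arrow.

\subsection{The unit.}
A bifunctor is \emph{cocontinuous} if it preserves small colimits in each variable, as any biclosed one does. A \emph{unit} for a bifunctor $\otimes$ is an object $I$ with natural isomorphisms $I\otimes A\cong A\cong A\otimes I$. No associativity or symmetry is assumed.

\begin{Proposition}\label{prop:unit}
A unit for a cocontinuous bifunctor on $\GCat$ is terminal.
\end{Proposition}

\begin{proof}
Let $\theta$ be a natural endomorphism of the identity functor of $\GCat$. If $\theta$ fixes all cells of dimension less than $n$, then it fixes the generator of the free Gray-category on an $n$-cell, which is the only $n$-cell with its boundary. By naturality it then fixes all $n$-cells. So $\theta$ is the identity, by induction.

The unit $I$ is non-empty, as $[0]\otimes\emptyset$ is empty. It therefore has a constant endomorphism $u\colon I\to[0]\to I$. Since $-\otimes I$ is isomorphic to the identity functor, $A\otimes u$ is the identity for every $A$. Taking $A=I$ and using the other unit isomorphism gives $u=\id$, so that $I\cong[0]$.
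\end{proof}

\subsection{Reduction to the square.}
From here up to Proposition~\ref{prop:sesqui} we fix a cocontinuous bifunctor
\begin{equation}\label{eq:setting}
\boxtimes\colon\Cat^2\to\SCat
\quad\text{with natural isomorphisms}\quad
[0]\boxtimes A\cong A\cong A\boxtimes[0].
\end{equation}
The \emph{funny tensor product} $A\star B$ of categories is the pushout of
\[
A\times\ob B\longleftarrow\ob A\times\ob B\longrightarrow\ob A\times B.
\]
Like the cartesian product it is biclosed on $\Cat$, its internal hom consisting of functors and not necessarily natural transformations. So both $\star$ and $\times$ are cocontinuous as bifunctors $\Cat^2\to\SCat$. There are natural maps
\[
A\star B\xrightarrow{\ \kappa\ }A\boxtimes B\xrightarrow{\ \pi\ }A\times B .
\]
Here $\kappa$ is induced by the maps $a\boxtimes\id_B$ and $\id_A\boxtimes b$, for objects $a\colon[0]\to A$ and $b\colon[0]\to B$. The components of $\pi$ are induced by $B\to[0]$ and $A\to[0]$. The composite $\pi\kappa$ is the canonical functor, which restricts to the inclusions of $A\times\ob B$ and $\ob A\times B$.

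Put $Q=[1]\boxtimes[1]$. The category $[1]\star[1]$ is the non-commuting square. It has objects $00,10,01,11$, and its non-identity arrows are four \emph{sides} and two composite \emph{diagonals} $00\to11$. The functor $\pi\kappa$ identifies the diagonals and nothing else. In particular $\kappa\colon[1]\star[1]\to Q$ is injective on objects, so its image is a sub-sesquicategory
\[
\partial Q\subseteq Q,
\]
all of whose 2-cells are identities. If one of $u,v\colon[1]\to[1]$ is constant then $u\boxtimes v$ factors through one of the maps defining $\kappa$, and so takes values in $\partial Q$.

\begin{Lemma}\label{lem:reduction}
If $Q=\partial Q$, then one of $\kappa$ and $\pi$ is a natural isomorphism.
\end{Lemma}

\begin{proof}
If the two diagonals are distinct in $Q$ then $\kappa$ is invertible at $([1],[1])$, and otherwise $\pi$ is. The objects at which a natural transformation between cocontinuous functors is invertible are closed under colimits. Moreover $\Cat$ is the closure of $[1]$ under colimits: $[0]$ is a retract of $[1]$, free categories are colimits of copies of $[0]$ and $[1]$, and each category is a coequaliser of free ones. Apply this in the first variable and then in the second.
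\end{proof}

It remains to prove that $Q=\partial Q$.

\section{Subdividing the square}\label{sec:tiles}

\subsection{Tiles.}
For $1\le i\le n$ let $e_i\colon[1]\to[n]$ select the arrow $i-1\to i$, and let $m\colon[1]\to[n]$ select $0\to n$. Let $r_i\colon[n]\to[1]$ send the elements less than $i$ to $0$ and the others to $1$. Then
\begin{equation}\label{eq:retract}
r_im=\id=r_ie_i,\qquad\text{and}\qquad r_ie_{i'}\text{ is constant for }i'\ne i .
\end{equation}
The category $[n]$ is the colimit obtained by joining the arrows $e_1,\dots,e_n$ end to end. By cocontinuity, $[k]\boxtimes[n]$ is therefore the colimit obtained by gluing $kn$ \emph{tiles}
\[
e_i\boxtimes e_j\colon Q\longrightarrow[k]\boxtimes[n]
\]
along copies of the categories $[0]\boxtimes[1]$, $[1]\boxtimes[0]$ and $[0]\boxtimes[0]$. By naturality, $\pi$ maps the tile $(i,j)$ into $\{i-1,i\}\times\{j-1,j\}$.

The tiles generate $[k]\boxtimes[n]$. Indeed the colimit cocone factors through the sub-sesquicategory that they generate, so the inclusion of the latter has a section. Thus each 1-cell is a composite of 1-cells from tiles, and each 2-cell is a vertical composite of 2-cells $v\alpha u$, where $\alpha$ comes from a tile and $u,v$ are composites of 1-cells from tiles.

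\subsection{A missing tile.}

\begin{Lemma}\label{lem:boundary}
\leavevmode
\begin{enumerate}
\item[\textup{(a)}] All objects and 1-cells of $Q$ belong to $\partial Q$.
\item[\textup{(b)}] All 2-cells of $Q$ outside the hom-category $Q(00,11)$ are identities.
\end{enumerate}
\end{Lemma}

\begin{proof}
For a cell $x$ of $Q$, put $\bar x=(m\boxtimes m)(x)\in[3]\boxtimes[3]$, and express $\bar x$ in terms of cells from the nine tiles as above. \emph{If some tile $(i,j)$ is not used, then $x\in\partial Q$.} For by \eqref{eq:retract}, the map $r_i\boxtimes r_j$ sends $\bar x$ to $x$ and sends the other eight tiles into $\partial Q$.
\[
\begin{tikzpicture}[x=1.15cm,y=-1.15cm]
\fill[black!15] (0,2) rectangle (1,3);
\fill[black!15] (2,0) rectangle (3,1);
\foreach \t in {0,1,2,3} {\draw (\t,0)--(\t,3); \draw (0,\t)--(3,\t);}
\node at (0.5,2.5) {\footnotesize $(1,3)$};
\node at (2.5,0.5) {\footnotesize $(3,1)$};
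\node at (1.5,1.5) {\footnotesize $(2,2)$};
\draw[line width=1.8pt,->] (0,0)--(1,0)--(2,1)--(2,2)--(3,3);
\end{tikzpicture}
\]

(a) Let $x$ be a 1-cell. The domains of the successive factors of $\bar x$ are sent by $\pi$ to a chain in the poset $[3]\times[3]$. No element of $\{0,1\}\times\{2,3\}$ is comparable to an element of $\{2,3\}\times\{0,1\}$, so one of the tiles $(1,3)$ and $(3,1)$ is not used. Hence $x\in\partial Q$. The claim about objects follows by considering their identity 1-cells.

(b) Let $x$ be a 2-cell in $Q(a,b)$ with $(a,b)\neq(00,11)$. By (a) we may identify $a$ and $b$ with their images in $[1]\times[1]$. Then $a\le b$, so $a$ and $b$ share a coordinate. Hence $\pi\bar a$ and $\pi\bar b$ share a coordinate, equal to $0$ or $3$. Each object $c$ occurring in the expression for $\bar x$ lies on a path from $\bar a$ to $\bar b$, so $\pi\bar a\le\pi c\le\pi\bar b$ and $\pi c$ has that coordinate too. So the central tile $(2,2)$ is not used. Hence $x$ belongs to $\partial Q$, and is an identity.
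\end{proof}

\section{The obstruction for Gray-categories}\label{sec:gray}

Section~\ref{sec:tiles} would apply equally to a bifunctor with values in $\twocat$, where the Gray tensor product does have a 2-cell between the diagonals. We now use the absence of the interchange law.

\subsection{Monoids as sesquicategories.}
Any monoid $M$, commutative or not, is the monoid of 2-cells of a sesquicategory $\Sigma^2M$ with one object and one 1-cell. A map $X\to\Sigma^2M$ is a family of functors $X(a,b)\to M$ whose values are unchanged by whiskering. We call it \emph{trivial} if all of its values are the identity element. When $X$ is a category, the trivial map is the only one.

We need the standard normal form for the coproduct $M+M$ of monoids (see \cite{Bergman}): each element is uniquely a product of non-identity elements taken alternately from the two copies of $M$. The automorphism $\tau$ exchanging the copies changes the copy in which a non-empty word begins. It therefore fixes only the identity element.

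\begin{Lemma}\label{lem:EH}
For each monoid $M$, every map $Q\to\Sigma^2M$ is trivial.
\end{Lemma}

\begin{proof}
For a monoid $N$ let $W(N)$ be the set of maps $Q\to\Sigma^2N$, and let $\varepsilon\in W(N)$ be the trivial map. As the tiles are glued along categories, \emph{any} $k\times n$ array $(\phi_{ij})$ in $W(N)$ determines a unique map $\Phi\colon[k]\boxtimes[n]\to\Sigma^2N$ with $\Phi(e_i\boxtimes e_j)=\phi_{ij}$. From this we obtain an element $\Phi(m\boxtimes m)$ of $W(N)$. The cases $(k,n)=(2,1)$ and $(1,2)$ define binary operations $\cdot$ and $\ast$ on $W(N)$, natural in $N$.

Both operations have unit $\varepsilon$. For instance, by \eqref{eq:retract} the $2\times1$ array $(\phi,\varepsilon)$ determines $\Phi=\phi(r_1\boxtimes\id)$, and $r_1m=\id$ gives $\phi\cdot\varepsilon=\phi$. For a $2\times2$ array, the restriction of $\Phi(m\boxtimes\id)$ to the $j$th tile of $[1]\boxtimes[2]$ is $\phi_{1j}\cdot\phi_{2j}$. This and the symmetric statement give
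\[
(\phi_{11}\cdot\phi_{21})\ast(\phi_{12}\cdot\phi_{22})
=\Phi(m\boxtimes m)
=(\phi_{11}\ast\phi_{12})\cdot(\phi_{21}\ast\phi_{22}).
\]
We now argue as Eckmann and Hilton do \cite{EH}. Putting $\phi_{12}=\phi_{21}=\varepsilon$ shows that the two operations agree. Putting $\phi_{11}=\phi_{22}=\varepsilon$ then shows that they are commutative.

Let $\phi\in W(M)$, and let $\phi_1,\phi_2\in W(M+M)$ be its images under the coproduct inclusions. By naturality and commutativity,
\[
\tau(\phi_1\cdot\phi_2)=\phi_2\cdot\phi_1=\phi_1\cdot\phi_2 .
\]
So each value of $\phi_1\cdot\phi_2$ is fixed by $\tau$, whence $\phi_1\cdot\phi_2=\varepsilon$. Apply the homomorphism $M+M\to M$ which is the identity on the first copy and trivial on the second. This gives $\phi\cdot\varepsilon=\varepsilon$, that is, $\phi=\varepsilon$.
\end{proof}

\begin{Proposition}\label{prop:sesqui}
A cocontinuous bifunctor $\boxtimes$ as in \eqref{eq:setting} is naturally isomorphic to $\star$ or to $\times$.
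\end{Proposition}

\begin{proof}
By Lemmas~\ref{lem:reduction} and~\ref{lem:boundary} it is enough to show that $H=Q(00,11)$ is discrete.

A functor from $H$ to a monoid $M$ extends to a map $Q\to\Sigma^2M$ which is trivial on the other hom-categories. To check invariance under whiskering, consider $v\alpha u$. If $\alpha$ is an identity then so is $v\alpha u$. Otherwise $\alpha$ lies in $H$ by Lemma~\ref{lem:boundary}(b). Then $u$ ends at $00$ and $v$ starts at $11$, so both are identities by Lemma~\ref{lem:boundary}(a).

By Lemma~\ref{lem:EH}, every functor from $H$ to a monoid is therefore trivial. Any function $\chi\colon\ob H\to\mathbb Z$ defines a functor $H\to(\mathbb Z,+)$ sending $\alpha\colon s\Rightarrow t$ to $\chi(t)-\chi(s)$, so $H$ has no arrows between distinct objects. Thus $H$ is a disjoint union of monoids. It retracts onto each of them, so each is trivial.
\end{proof}

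\begin{Theorem}[Bourke--Gurski]\label{thm:main}
Suppose that $\otimes$ is a cocontinuous bifunctor on $\GCat$ admitting a unit. Then for all categories $A$ and $B$, every 2-cell of $A\otimes B$ is an identity. Furthermore the bifunctor $(A,B)\mapsto(A\otimes B)_1$ on $\Cat$ is naturally isomorphic to the funny tensor product or to the cartesian product.
\end{Theorem}

\begin{proof}
Put $A\boxtimes B=(A\otimes B)_2$. This bifunctor is cocontinuous, because $\Cat\to\GCat$ and $(-)_2$ preserve colimits. It satisfies \eqref{eq:setting} by Proposition~\ref{prop:unit}. Both claims now follow from Proposition~\ref{prop:sesqui}.
\end{proof}

For completeness we derive the two applications given in \cite{BG}. The deductions are condensed versions of the ones there.

\subsection{Weak transformations.}
The first application says that an internal hom cannot contain transformations with non-identity 2-cell components, even between functors from a category to a 2-category.

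\begin{Corollary}
Let $\otimes$ be as in Theorem~\ref{thm:main}, let $A$ be a category, and let $[A,-]$ be right adjoint to $-\otimes A$ or to $A\otimes-$. For a 2-category $B$, the category $[A,B]_1$ is isomorphic to that of functors $A\to B_1$ with either the natural transformations or the not necessarily natural ones as arrows.
\end{Corollary}

\begin{proof}
By symmetry we need only treat $-\otimes A$. For a category $C$, the 2-cells of $C\otimes A$ and the 3-cells of $B$ are identities. Each functor $(C\otimes A)_1\to B_1$ therefore extends uniquely to a Gray-functor, and
\[
\Cat(C,[A,B]_1)\cong\GCat(C\otimes A,B)\cong\Cat((C\otimes A)_1,B_1)
\]
naturally in $C$. Now use Theorem~\ref{thm:main} and the Yoneda lemma.
\end{proof}

\subsection{Monoidal model structures.}
The second application concerns Lack's model structure on $\GCat$ \cite{Lack2011}. Its weak equivalences are the triequivalences, and these induce biequivalences on homs. An object is cofibrant exactly when its underlying sesquicategory is free on a computad \cite[Corollary~9.4]{Lack2011}. So $[0]$ and $[1]$ are cofibrant, and the underlying category of a cofibrant object is free on a graph.

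\begin{Corollary}
For $\otimes$ as in Theorem~\ref{thm:main}, neither $[1]\otimes-$ nor $-\otimes[1]$ is left Quillen. Hence no tensor product makes Lack's model category $\GCat$ into a monoidal model category.
\end{Corollary}

\begin{proof}
By symmetry, suppose that $[1]\otimes-$ is left Quillen. Then $[1]\otimes[1]$ is cofibrant. The commutative square is not free on a graph, so we are in the funny case of Theorem~\ref{thm:main}.

Let $J$ be the free isomorphism $0\cong1$. Choose a trivial fibration $E\to J$ with $E$ cofibrant, and lift the inclusion $[1]\to J$ to $E$. The map $E\to[0]$ is a weak equivalence between cofibrant objects. Left Quillen functors preserve these by Ken Brown's lemma \cite[Lemma~1.1.12]{Hovey}, so $[1]\otimes E\to[1]\otimes[0]\cong[1]$ is a weak equivalence. Any two parallel 1-cells of $[1]\otimes E$ are therefore joined by a 2-cell. So the images of the two diagonals under
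\[
[1]\otimes[1]\longrightarrow[1]\otimes E\longrightarrow[1]\otimes J
\]
are joined by a 2-cell, and by Theorem~\ref{thm:main} they are equal in $[1]\star J$. But they are separated by the functor $[1]\star J\to(\mathbb Z,+)$ which sends the arrow of $[1]\times\{0\}$ to $1$ and is trivial on $[1]\times\{1\}$ and on both copies of $J$.
\end{proof}

\subsection{Relation to the earlier proof.}
The passage to sesquicategories comes from \cite{BG}. So does the device of subdividing $Q$ and retracting back onto it, which is used there, following \cite{FLK}, with two tiles at a time. That proof finds the objects of $Q$ from the classification of cocategories in sets. It shows that the sides are full by comparing pushouts with pushouts of graphs and of derivation schemes, through two factorisation systems, and it excludes further diagonals by another calculation. With nine tiles there is always one to spare, and Lemma~\ref{lem:boundary} replaces all of these steps.

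For the 2-cells in $Q(00,11)$, the proof in \cite{BG} divides into cases. When the diagonals are distinct it uses a comparison with the pseudo-commutative square, followed by a separate argument for endomorphisms. When they are equal it identifies hom-monoids of $[2]\boxtimes[1]$ and $[2]\boxtimes[2]$ as coproducts, and compares the normal forms of two words in a fourfold coproduct. Our use of coproducts of monoids is taken from this last argument. It is also an instance of a classical fact about comultiplications, studied for groups by Kan \cite{Kan} and in general by Eckmann and Hilton \cite{EH}: a non-trivial group admits no cocommutative counital comultiplication. Because Lemma~\ref{lem:EH} concerns maps \emph{out of} $Q$, it needs only the universal property of the colimits $[k]\boxtimes[n]$, and it handles both cases at once.

Finally, the proof of Proposition~\ref{prop:unit} works equally in $\Cat$. Together with Lemmas~\ref{lem:reduction} and~\ref{lem:boundary}(a) it recovers the result of \cite{FLK} that every cocontinuous bifunctor with unit on $\Cat$ is isomorphic to $\star$ or to $\times$.

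\end{document}
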